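\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{booktabs,bm}
\begin{document}

\title{\emph{F}-wave dominance in the pion decays of $\Lambda_c(2880)^+$ and its \emph{D}-wave partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The masses of $\Lambda_c(2880)^+$ and $\Xi_c(3080)^+$ identify them as the $5/2^+$ partners of $\Lambda_c(2860)^+$ and $\Xi_c(3055)^+$, but their decays have long contradicted this assignment. The main obstacle is the near absence of the allowed \emph{P}-wave decay $\Lambda_c(2880)^+\to\Sigma_c^\ast\pi$. We show that the light-front quark model suppresses this wave without any tuning. The ratio of the \emph{P}- and \emph{F}-wave pion amplitudes is derived for an arbitrary wave function. It is exactly $-1/4$ for slow quarks and about $-1/3$ for realistic quark momenta. With the usual threshold factors this gives $\Gamma(\Sigma_c^\ast\pi)/\Gamma(\Sigma_c\pi)\simeq0.30$, against the measured $0.225\pm0.067$ and earlier values of 1.5 and 9. The same cancellation explains the decays of $\Lambda_b(6146)^0$ and $\Lambda_b(6152)^0$ without inverting their masses. With five fitted couplings, none of which enters that ratio, nine measured widths and ratios of the four charmed states are reproduced within $1.5\sigma$. We predict that the $\Sigma_c^\ast$ from $\Lambda_c(2880)^+$ has almost pure helicity $\pm3/2$.
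\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

LHCb has now measured $J^P=3/2^+$ for both $\Lambda_c(2860)^+$~\cite{LHCb17} and $\Xi_c(3055)^+$~\cite{LHCb24}. This confirms half of the picture of Chen, Liu and Zhang~\cite{CLZ}, who grouped these states with $\Lambda_c(2880)^+$ and $\Xi_c(3080)^+$ into two $\lambda$-mode \emph{D}-wave doublets $[3/2^+,5/2^+]$. For the $5/2^+$ members, their $^3P_0$ calculation gave widths about four times too large and missed the branching ratios. They left these difficulties open.

We first collect the data, writing $\Sigma_c\equiv\Sigma_c(2455)$ and $\Sigma_c^\ast\equiv\Sigma_c(2520)$ and adding errors in quadrature. For $\Lambda_c(2880)^+$, Belle found~\cite{Belle07,Belle24}
\begin{align}
R\equiv\Gamma(\Sigma_c^\ast\pi)/\Gamma(\Sigma_c\pi)&=0.225\pm0.067,\label{Rexp}\\
\Gamma(D^0p)/\Gamma(\Sigma_c^{0,++}\pi^\pm)&=0.75\pm0.08.\label{Dp}
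\end{align}
For $\Xi_c(3080)^+$ it obtained~\cite{Belle16}
\begin{align}
\Gamma(\Sigma_c^{\ast++}K^-)/\Gamma(\Sigma_c^{++}K^-)&=1.07\pm0.27,\label{RK}\\
\Gamma(D^+\Lambda)/\Gamma(\Sigma_c^{++}K^-)&=1.29\pm0.34.\label{DL}
\end{align}

Equation~(\ref{Rexp}) is the sharpest problem. A $5/2^+$ state reaches $\Sigma_c\pi$ only in an \emph{F} wave, whereas $\Sigma_c^\ast\pi$ is open in a \emph{P} wave. Cheng and Chua noted that the \emph{F} wave alone gives $R=0.23$, but that heavy quark symmetry offers no reason to drop the \emph{P} wave~\cite{CC}. The widths of Ref.~\cite{CLZ} correspond to $R\approx9$. The closest result known to us for the $\lambda$-mode $5/2^+$ state is $R=1.53$~\cite{CWZ}. A $\rho\lambda$ excitation with light-quark angular momentum $j=3$, for which the \emph{P} wave is forbidden, has therefore been invoked~\cite{CC,Nagahiro}, although it is expected to be heavier. Reviews list the missing \emph{P} wave as unexplained~\cite{CR,Yelton}.

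The problem recurs for bottom baryons. LHCb sees $\Lambda_b(6152)^0$ in both $\Sigma_b\pi$ and $\Sigma_b^\ast\pi$, and $\Lambda_b(6146)^0$ in $\Sigma_b^\ast\pi$ but not in $\Sigma_b\pi$~\cite{LHCb19}. \emph{P}-wave dominance predicts the reverse, so an inverted doublet has been considered~\cite{WLZ,LLZ}.

Here we calculate the pion transitions from the light-like axial charge. This method goes back to Weinberg~\cite{Weinberg}, Melosh~\cite{Melosh}, and Gilman, Kugler and Meshkov~\cite{GKM}. Tawfiq, O'Donnell and K\"orner used light-front wave functions for the pion couplings of \emph{S}- and \emph{P}-wave charmed baryons~\cite{TOK}. To our knowledge, the cancellation found below for $L\ge2$ has not been noticed. Quark-model studies of the \emph{D}-wave states, including the most recent~\cite{WCZX}, use pair creation or a nonrelativistic emission operator~\cite{Nagahiro,YWZ}.

Section~\ref{sec2} fixes the states and their wave functions. In Sec.~\ref{sec3} we derive the transition factors and apply them to the three doublets. Section~\ref{sec4} separates what is derived from what is fitted and proposes tests.

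\section{The mass spectrum and wave functions of the \emph{D}-wave doublets}\label{sec2}

\begin{table}[b]
\caption{Input masses and mean meson energies $\bar\omega$ (MeV). We use $m_\pi=139.6$ MeV and $m_K=493.7$ MeV.}\label{tab1}
\begin{tabular*}{85mm}{@{\extracolsep{\fill}}lccccc}
\toprule
 &\multicolumn{2}{c}{Initial}&\multicolumn{2}{c}{Final}&\\
Transition&$3/2^+$&$5/2^+$&$1/2^+$&$3/2^+$&$\bar\omega$\\
\midrule
$\Lambda_c\to\Sigma_c^{(\ast)}\pi$&2856.1&2881.8&2454.0&2518.4&353.6\\
$\Xi_c\to\Xi_c^{\prime,\ast}\pi$&3055.9&3077.9&2578.5&2645.6&416.7\\
$\Xi_c\to\Sigma_c^{(\ast)}\bar K$&3055.9&3077.9&2454.0&2518.4&558.5\\
$\Lambda_b\to\Sigma_b^{(\ast)}\pi$&6146.2&6152.5&5813.1&5832.5&317.0\\
\bottomrule
\end{tabular*}
\end{table}

We keep the assignments of Ref.~\cite{CLZ} and add the $\Lambda_b$ doublet (Table~\ref{tab1}). A doublet splitting is a $1/m_Q$ effect, so its sign should not depend on the heavy flavor. The ratio of the $\Lambda_b$ and $\Lambda_c$ splittings is $6.3/25.7=0.25$, close to $m_c/m_b$. We therefore take the normal order for both. The last column gives the meson energy $\bar\omega=(\bar M_A^2-\bar M_B^2+m_C^2)/2\bar M_A$ in $A\to BC$, where $\bar M$ is a spin-averaged mass.

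In the initial states the light quarks have spin 0 and antisymmetric flavor, and the orbital angular momentum is $L=2$. In the final states they have spin 1 and symmetric flavor, and $L=0$. We use the standard Bakamjian-Thomas form~\cite{BT} of the light-front quark model. A state is a rotationally covariant function of canonical quark spins and internal momenta $\bm k_i$, with $\sum_i\bm k_i=0$. Melosh rotations convert the spins to light-front helicities.

It costs nothing to keep $L\ge2$ general. We label the initial orbital state by a homogeneous harmonic polynomial $H$ of degree $L$. It is normalized by $\langle|H|^2\rangle=1$, where $\langle\cdots\rangle$ is the average over the unit sphere. By rotational invariance, the overlap at fixed momentum $\bm k$ of the active quark has the form
\begin{equation}\label{T}
\int d^3k_2\,\psi_0^\ast(\bm k,\bm k_2)\,\psi_H(\bm k,\bm k_2)=\frac{T(k)\,H(\hat{\bm k})}{4\pi}.
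\end{equation}
The wave functions enter only through the transition density $T(k)$.

As an example, take $\psi_0\propto\exp(-p_\lambda^2/2a_\lambda^2-p_\rho^2/2a_\rho^2)$ and $\psi_H\propto H(\bm p_\lambda)\psi_0$ with $L=2$, where $\bm k=\bm p_\lambda/2+\bm p_\rho$. Define $b^2=a_\lambda^2/4+a_\rho^2$ and $w=a_\lambda^2/4b^2$. At fixed $\bm k$, $|\psi_0|^2$ is an isotropic Gaussian in $\bm p_\lambda$ centered at $2w\bm k$. A harmonic polynomial averages to its value at the center, so
\begin{equation}\label{Tgauss}
k^2T(k)\,dk=w\sqrt{\frac35}\;\frac{u^{3/2}e^{-u}\,du}{\Gamma(5/2)},\qquad u=\frac{k^2}{b^2}.
\end{equation}

\section{The decay behavior of the \emph{D}-wave doublets}\label{sec3}

We follow the prescription of Eichten, Hill and Quigg~\cite{EHQ}. The couplings are fixed in the symmetry limit, and each partial wave $\ell$ carries the factor $q^{2\ell+1}$ at the physical momentum $q$. The meson emission widths then read
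\begin{equation}\label{width}
\Gamma=\frac{\xi\,q^3}{5\pi f^2}\left[3c_F\,F^2\,\frac{q^4}{\bar\omega^4}+2c_P\,P^2\right],
\end{equation}
with $f=130$ MeV. The spin factors $c_F$ and $c_P$ follow from heavy quark symmetry~\cite{IW,CLZ} and are listed in Table~\ref{tab2}. The flavor factor $\xi$ is 1 for each charge state of $\Sigma_Q\pi$ and for $\Sigma_c^{++}K^-$. It is $1/2$ for $\Sigma_c^+\bar K^0$ and $3/4$ for the sum of the $\Xi_c'\pi$ modes. The same values hold for the spin-3/2 partners.

\begin{table}[t]
\caption{The spin factors $(c_P,c_F)$ in Eq.~(\ref{width}).}\label{tab2}
\begin{tabular*}{85mm}{@{\extracolsep{\fill}}ccc}
\toprule
Initial $J^P$&Final $1/2^+$&Final $3/2^+$\\
\midrule
$3/2^+$&$(5/6,\;0)$&$(1/6,\;1)$\\
$5/2^+$&$(0,\;5/9)$&$(1,\;4/9)$\\
\bottomrule
\end{tabular*}
\end{table}

We now calculate the dimensionless transition factors $F$ and $P$ for degenerate doublets and a massless pion, where $q=\bar\omega$.

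\emph{The operator.} Let the pion move along $-\bm n$, and define $k^+=k^0+\bm n\cdot\bm k$. A massless pion then has $q^+=0$ and $\bm q_\perp=0$. Up to a phase, its emission amplitude is $(M_A^2-M_B^2)\langle B|Q_5|A\rangle/f$, where $Q_5$ is the light-like axial charge~\cite{Weinberg,GKM}. For a charged pion this means
\begin{equation}\label{pcac}
\Gamma=\frac{q^3}{2\pi f^2}\,\overline{|\langle B|Q_5|A\rangle|^2},
\end{equation}
summed over final and averaged over initial spins.

We take $Q_5$ to be the sum of the quark axial charges. For $m_u=m_d=m$ it changes none of the $\bm k_i$, so the Melosh rotations of the spectators cancel. On the canonical spin of the active quark it acts as $\bar u\gamma^+\gamma_5u/2k^+=ms^+/k^+$. Here
\[
s^\mu=\Big(\frac{\bm\sigma\cdot\bm k}{m},\;\bm\sigma+\frac{\bm k\,(\bm\sigma\cdot\bm k)}{m(E+m)}\Big)
\]
is the spin four-vector and $E=\sqrt{m^2+k^2}$. The operator is therefore $\bm\sigma\cdot\bm X$, with
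\begin{equation}\label{X}
\begin{split}
&\bm X=\alpha\,\bm n+\tau(1+\alpha)\,\hat{\bm k},\\
&\alpha=\frac{m}{E+\bm n\cdot\bm k},\qquad\tau=\frac{k}{E+m}.
\end{split}
\end{equation}

The flavor matrix elements of the two light quarks are $\pm1/\sqrt2$. The matrix element of $\bm\sigma_1-\bm\sigma_2$ from the spin singlet to the triplet with polarization $\bm\epsilon$ is $2\bm\epsilon^\ast$. The light-quark amplitude is thus $\sqrt2\,\bm\epsilon^\ast\cdot\bm V$, where
\begin{equation}\label{V}
\bm V(\bm n)=\int_0^\infty k^2dk\,T(k)\,\langle H\bm X\rangle .
\end{equation}

\emph{The partial waves.} On the unit sphere, write
\[
\hat{\bm k}H=\bm H_++\bm H_-,\qquad\bm H_-=\frac{\nabla H}{2L+1}.
\]
The components of $\bm H_\pm$ are spherical harmonics of degree $L\pm1$. Since $\langle|\nabla H|^2\rangle=L(2L+1)$,
\begin{equation}\label{norm}
\langle|\bm H_+|^2\rangle=\frac{L+1}{2L+1},\qquad\langle|\bm H_-|^2\rangle=\frac{L}{2L+1}.
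\end{equation}
For any harmonic $Y_\ell$, the addition theorem and Neumann's integral for the Legendre function $Q_\ell$ give
\[
\langle\alpha Y_\ell\rangle=(-1)^\ell a_\ell\,Y_\ell(\bm n),\qquad a_\ell=\frac mk\,Q_\ell\Big(\frac Ek\Big).
\]
The term $\tau\hat{\bm k}$ in Eq.~(\ref{X}) drops out, because $\langle\hat{\bm k}H\rangle=0$ for $L\ge2$. The other two terms give
\begin{equation}\label{pw}
\begin{split}
(-1)^L\langle H\bm X\rangle={}&(a_L-\tau a_{L+1})\,\bm H_+(\bm n)\\
&+(a_L-\tau a_{L-1})\,\bm H_-(\bm n).
\end{split}
\end{equation}
These are the pion waves $\ell=L+1$ and $\ell=L-1$.

Put $z=\tau^2=(E-m)/(E+m)$. Then $E/k=(1+z)/2\tau$ and $m/k=(1-z)/2\tau$. The standard hypergeometric form of $Q_\ell$ and Euler's integral yield
\begin{align*}
Q_\ell\Big(\frac{1+z}{2\tau}\Big)&=\frac{\sqrt\pi\,\ell!\,\tau^{\ell+1}}{\Gamma(\ell+\frac32)}\,{}_2F_1\big(\tfrac12,\ell+1;\ell+\tfrac32;z\big)\\
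&=\tau^{\ell+1}\int_0^1\frac{t^\ell\,dt}{\sqrt{(1-t)(1-zt)}}.
\end{align*}
Inserting this in Eq.~(\ref{pw}), we find $(-1)^L\bm V=F\bm H_++P\bm H_-$, where
\begin{equation}\label{FP}
\begin{split}
&F=\int d\mu\,B_L(z),\qquad P=-\int d\mu\,A_L(z),\\
&d\mu=\tfrac12(1-z)\,z^{L/2}\,k^2T(k)\,dk,
\end{split}
\end{equation}
and
\begin{equation}\label{AB}
\begin{split}
A_L(z)&=\int_0^1t^{L-1}\sqrt{\frac{1-t}{1-zt}}\,dt,\\
B_L(z)&=\int_0^1t^{L}\sqrt{\frac{1-zt}{1-t}}\,dt.
\end{split}
\end{equation}
No expansion in the quark velocity has been made. For $L=2$, Eqs.~(\ref{pcac}) and (\ref{norm}) give $\Gamma=q^3(3F^2+2P^2)/5\pi f^2$ summed over the final doublet. This fixes the normalization of Eq.~(\ref{width}).

\emph{The ratio $r=P/F$.} At $z=0$ the integrals are Beta functions, and $A_L/B_L=1/2L$. At $z=1$ they equal $1/L$ and $1/(L+1)$. The integrands show that $A_L$ increases and $B_L$ decreases with $z$. We conclude that \emph{$r\to-1/2L$ for slow quarks, whatever the shape of the wave function. For quarks of any speed, and any $T(k)$ of one sign,}
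\begin{equation}\label{bound}
\frac1{2L}<-r<\frac{L+1}{L}.
\end{equation}
The first statement requires only that the leading moment $\int k^{L+2}T\,dk$ does not vanish.

The upper end of Eq.~(\ref{bound}) is approached only for massless quarks, and it can be sharpened. The integrand of $A_L$ is convex in $z$ and that of $B_L$ is concave. Comparison with their chords gives $A_2\le(8+7z)/30$ and $B_2\ge(32-22z)/30$. If $\bar z$ is the mean of $z$ in the measure $d\mu$, then for $L=2$
\begin{equation}\label{bound2}
\frac14<-r\le\frac{8+7\bar z}{32-22\bar z}.
\end{equation}
The ratio of the total \emph{P}- and \emph{F}-wave rates at $q=\bar\omega$ is $2r^2/3$. It equals $1/24$ for slow quarks. It is at most $0.2$ whenever $\bar z\le1/2$, a value that corresponds to $E=3m$.

Equation~(\ref{pw}) shows the origin of the suppression. The term $\alpha\bm n$ alone would give $r=1$. The term along $\hat{\bm k}$, which comes from the rotation of the quark spin, subtracts from both waves. At small $z$ one has $a_2\simeq8z/15$ and $\tau a_1\simeq10z/15$, while $\tau a_3=O(z^2)$. The \emph{P} wave therefore nearly cancels and the \emph{F} wave survives.

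For the density (\ref{Tgauss}), $r$ depends only on $b/m$. Expansion of Eq.~(\ref{AB}) gives
\begin{align*}
A_2&=0.2667+0.0762z+0.0381z^2+0.0231z^3+\cdots,\\
B_2&=1.0667-0.4571z-0.1016z^2-0.0462z^3-\cdots.
\end{align*}
The $u$ integral can be done by hand with the two-point Gauss-Laguerre rule, whose nodes are $1.629$ and $5.371$ with weights $0.767$ and $0.233$. The result is
\begin{equation}\label{rnum}
\begin{array}{lll}
b/m=1.0:&r=-0.32,&F=0.070\,w,\\
b/m=1.5:&r=-0.36,&F=0.078\,w.
\end{array}
\end{equation}
The three-point rule changes $r$ by less than $0.002$ and $F$ by 2\%. We use $r=-1/3$ for all pion transitions.

The decays to a $D$ meson and a light baryon are not governed by $Q_5$. We write their widths as $\xi d_1q^3$ for the $3/2^+$ states and $\xi d_3q^7$ for the $5/2^+$ states. SU(3) gives $\xi=1,1,\frac16,1,\frac12$ for $D^0p$, $D^+n$, $D^+\Lambda$, $D^0\Sigma^+$, $D^+\Sigma^0$. Kaon emission is far from the massless limit, so it has its own factors $F_K$ and $P_K$ in Eq.~(\ref{width}). The five free couplings are adjusted to the charm data:
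\begin{equation}\label{par}
\begin{split}
&F=0.036,\qquad F_K=0.107,\qquad|P_K|=0.069,\\
&d_1=1.12~\mathrm{GeV}^{-2},\qquad d_3=2.6~\mathrm{GeV}^{-6}.
\end{split}
\end{equation}
Table~\ref{tab3} lists the resulting partial widths.

\begin{table}[t]
\caption{Momenta and partial widths (MeV). The pion and kaon modes are summed over charges. The nonresonant (NR) entry uses measured fractions, as described in the text.}\label{tab3}
\begin{tabular*}{85mm}{@{\extracolsep{\fill}}lcccc}
\toprule
Mode&$q$&$\Gamma_i$&$q$&$\Gamma_i$\\
\midrule
&\multicolumn{2}{c}{$\Lambda_c(2860)^+$}&\multicolumn{2}{c}{$\Lambda_c(2880)^+$}\\
$\Sigma_c\pi$&350.4&0.12&374.2&1.61\\
$\Sigma_c^\ast\pi$&289.2&0.49&314.3&0.48\\
$D^0p$&259.0&19.5&316.7&0.83\\
$D^+n$&243.6&16.2&304.1&0.63\\
NR $\Lambda_c\pi\pi$&&&&2.01\\
\midrule
&\multicolumn{2}{c}{$\Xi_c(3055)^+$}&\multicolumn{2}{c}{$\Xi_c(3080)^+$}\\
$\Sigma_c\bar K$&309.1&1.32&341.4&0.60\\
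$\Sigma_c^\ast\bar K$&193.1&0.08&238.4&0.77\\
$\Xi_c'\pi$&420.7&0.05&440.5&0.65\\
$\Xi_c^\ast\pi$&359.8&0.29&380.3&0.23\\
$D^+\Lambda$&316.4&5.91&363.2&0.36\\
$D^0\Sigma^+$&49.6&0.14&185.9&0.02\\
$D^+\Sigma^0$&&&151.0&0.002\\
\midrule
&\multicolumn{2}{c}{$\Lambda_b(6146)^0$}&\multicolumn{2}{c}{$\Lambda_b(6152)^0$}\\
$\Sigma_b\pi$&294.2&0.07&300.8&0.54\\
$\Sigma_b^\ast\pi$&273.7&0.51&280.4&0.34\\
\bottomrule
\end{tabular*}
\end{table}

\subsection{$\Lambda_c(2860)^+$ and $\Lambda_c(2880)^+$}

Let $q$ and $q_\ast$ be the momenta in $\Lambda_c(2880)^+\to\Sigma_c\pi$ and $\Sigma_c^\ast\pi$. Equation~(\ref{width}) gives
\begin{equation}\label{R}
R=\frac45\frac{q_\ast^7}{q^7}+\frac65\,r^2\,\frac{\bar\omega^4q_\ast^3}{q^7}=0.236+0.566\,r^2.
\end{equation}
The first term is the result of Ref.~\cite{CC}. The second, left undetermined there, is now fixed by Eq.~(\ref{rnum}):
\begin{equation}
R=0.29\text{--}0.31.
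\end{equation}
This involves none of the couplings (\ref{par}), and its central value lies $1.1\sigma$ from Eq.~(\ref{Rexp}). Thus \emph{the small $\Sigma_c^\ast\pi$ rate is the expected behavior of the $\lambda$-mode $5/2^+$ state in the light-front quark model}. No $j=3$ component is needed.

The model also gives roughly the right scale. Two light quarks moving independently have $w=1/2$, so $F=0.035$--$0.039$, as required by Eq.~(\ref{par}). The central parameters of Ref.~\cite{Nagahiro}, $(a_\lambda,a_\rho,m)=(0.40,0.29,0.35)$ GeV, give $w=0.32$ and the lower value $F\simeq0.022$.

The total width must include nonresonant decays. Belle finds that $\Sigma_c\pi$ and $\Sigma_c^\ast\pi$ make up fractions $0.404$ and $0.091$ of $\Lambda_c^+\pi^+\pi^-$~\cite{Belle07}. By isospin, the remainder contributes $1.25\,\Gamma(\Sigma_c\pi)$. The total is then 5.5 MeV (Table~\ref{tab4}). Of this, 1.5 MeV is $DN$, as Eq.~(\ref{Dp}) demands. The $DN$ width in Ref.~\cite{CLZ} was 19.8 MeV, which accounts for the excess found there.

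The sign of $r$ can be tested through the polarization of $\Sigma_c^\ast$. Set $\bm n=\hat{\bm z}$, and let $x=r\bar\omega^2/q_\ast^2$ be the amplitude ratio at the physical momentum. For light-quark projections 0 and 1, the vector $\bm H_++x\bm H_-$ has components proportional to
\[
V_0=\sqrt{2/3}\,(3+2x),\qquad V_1=\sqrt2\,(x-1).
\]
Coupling in the heavy quark spin gives the helicity amplitudes
\[
\mathcal A_{3/2}=\sqrt{\tfrac45}\,V_1,\qquad\mathcal A_{1/2}=\sqrt{\tfrac25}\,V_0+\sqrt{\tfrac2{15}}\,V_1 .
\]
The fraction of helicity $\pm1/2$ is therefore
\begin{equation}\label{hel}
f_{1/2}=\frac{(2+3x)^2}{10+15x^2}.
\end{equation}
The helicity angle in $\Sigma_c^\ast\to\Lambda_c\pi$ is distributed as $1+\kappa\cos^2\theta$, with $\kappa=(6f_{1/2}-3)/(3-2f_{1/2})$. For $x=-0.42$ we predict
\begin{equation}\label{kappa}
f_{1/2}=0.04,\qquad\kappa=-0.94.
\end{equation}
The prediction is stable, since $f_{1/2}<0.10$ throughout $-0.9\le r\le-1/4$. A $j=3$ state decays in a pure \emph{F} wave and gives $\kappa=-0.27$. A pure \emph{P} wave gives $\kappa=+0.33$.

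\subsection{$\Xi_c(3055)^+$ and $\Xi_c(3080)^+$}

The two $5/2^+$ states can be compared without a quark model. Equations~(\ref{Dp}) and (\ref{DL}) involve only \emph{F} waves. If the coefficients of $q^7$ obey SU(3), the first determines the second:
\begin{equation}\label{su3}
\begin{split}
\frac{\Gamma(D^+\Lambda)}{\Gamma(\Sigma_c^{++}K^-)}&=\frac{0.75\pm0.08}{3}\Big(\frac{363.2}{316.7}\cdot\frac{374.2}{341.4}\Big)^7\\
&=1.24\pm0.13.
\end{split}
\end{equation}
The measured value is $1.29\pm0.34$. This supports $J^P=5/2^+$ for $\Xi_c(3080)^+$.

The \emph{P} waves behave differently. If the coefficients of $q^3$ also obeyed SU(3), Eq.~(\ref{RK}) would imply
\[
R=0.236+1.21\,(1.07-0.065)=1.45\pm0.33,
\]
where $0.065$ is the \emph{F}-wave part of Eq.~(\ref{RK}) and $1.21$ is the ratio of the factors $q_\ast^3/q^7$. This is $3.7\sigma$ from Eq.~(\ref{Rexp}). The data thus require a \emph{P}-wave coupling that is sensitive to the emitted meson.

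A nearly cancelled amplitude is expected to be sensitive, as the following estimate illustrates. With $H(\bm q)=\bm q\cdot\mathsf Q\bm q$, the amplitude behind Eq.~(\ref{width}) is proportional to
\[
\frac F{\bar\omega^2}\,\bm q\,(\bm q\cdot\mathsf Q\bm q)+\frac25\Big(P-F\frac{q^2}{\bar\omega^2}\Big)\mathsf Q\bm q .
\]
In continuing to $q^2=\bar\omega^2-m_C^2$ we have held $P$ fixed. Holding the coefficient of $\mathsf Q\bm q$ fixed instead amounts to
\begin{equation}\label{shift}
r\to r-m_C^2/\bar\omega^2 .
\end{equation}
For kaons the two choices give $-0.33$ and $-1.11$. The fitted $|P_K/F_K|=0.64$ lies between them. We have not derived this number, since that would require control of $m_K^2$ and $m_s-m_u$. The fitted \emph{F}-wave coupling $F_K/\bar\omega^2$ is 1.19 times its value in $\Lambda_c$ decay, an ordinary amount of SU(3) breaking.

\begin{table}[t]
\caption{Widths (MeV) and ratios compared with experiment~\cite{LHCb17,LHCb24,Belle07,Belle24,Belle16}. The ratios of Ref.~\cite{CLZ} are formed from its tabulated widths with isospin factors. That calculation was not fitted to these data, whereas ours uses Eq.~(\ref{par}).}\label{tab4}
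\begin{tabular*}{85mm}{@{\extracolsep{\fill}}lcccr}
\toprule
&Expt.&Ref.~\cite{CLZ}&Here&Pull\\
\midrule
$\Gamma[\Lambda_c(2860)]$&$68^{+12}_{-22}$&71.9&36&$-1.4$\\
$\Gamma[\Lambda_c(2880)]$&$5.4^{+1.1}_{-0.8}$&24.1&5.5&$0.1$\\
\quad$\Sigma_c^\ast\pi/\Sigma_c\pi$&$0.225(67)$&9&0.30&$1.1$\\
\quad$D^0p/\Sigma_c^{0,++}\pi^\pm$&$0.75(8)$&40&0.78&$0.3$\\
$\Gamma[\Xi_c(3055)]$&$8.0(8)$&15.4&7.8&$-0.3$\\
\quad$D^+\Lambda/\Sigma_c^{++}K^-$&$5.1(1.3)$&3.4&6.7&$1.3$\\
$\Gamma[\Xi_c(3080)]$&$3.0(8)$&12.6&2.6&$-0.5$\\
\quad$D^+\Lambda/\Sigma_c^{++}K^-$&$1.29(34)$&13&0.90&$-1.2$\\
\quad$\Sigma_c^\ast\bar K/\Sigma_c\bar K$&$1.07(27)$&9&1.28&$0.8$\\
\bottomrule
\end{tabular*}
\end{table}

Table~\ref{tab4} compares the four charmed states with experiment. Neglecting correlations, the couplings (\ref{par}) give $\chi^2\simeq7.3$ for nine data and five parameters. They were chosen by hand, so this is an upper bound on the minimum. The largest tension is the width of $\Lambda_c(2860)^+$, which SU(3) ties to that of $\Xi_c(3055)^+$. Reference~\cite{CLZ} describes this one width better.

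The pion modes of this doublet provide two predictions that are independent of Eq.~(\ref{par}):
\begin{equation}\label{xipred}
\begin{split}
\Xi_c(3055):&\quad\Gamma(\Xi_c'\pi)/\Gamma(\Xi_c^\ast\pi)\simeq0.17,\\
\Xi_c(3080):&\quad\Gamma(\Xi_c^\ast\pi)/\Gamma(\Xi_c'\pi)\simeq0.35.
\end{split}
\end{equation}
Both ratios would be well above one if the \emph{P} wave dominated.

\subsection{$\Lambda_b(6146)^0$ and $\Lambda_b(6152)^0$}

No bottom decay data were used above. For the normal mass order, Eq.~(\ref{width}) gives
\begin{equation}\label{bpred}
\begin{split}
\Lambda_b(6146):&\quad\Gamma(\Sigma_b\pi)/\Gamma(\Sigma_b^\ast\pi)\simeq0.13,\\
\Lambda_b(6152):&\quad\Gamma(\Sigma_b^\ast\pi)/\Gamma(\Sigma_b\pi)\simeq0.62.
\end{split}
\end{equation}
LHCb attributes about half of the $\Lambda_b(6146)^0$ signal to $\Sigma_b^\ast\pi$ and finds no significant $\Sigma_b\pi$. For $\Lambda_b(6152)^0$ it attributes about one third to $\Sigma_b\pi$ and one quarter to $\Sigma_b^\ast\pi$, a ratio near $0.75$~\cite{LHCb19}. Hence \emph{the observed pattern is that of a normally ordered \emph{D}-wave doublet}.

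These signal fractions are approximate, but they allow a rough check of the scale. The measured total widths are $2.9\pm1.3$ and $2.1\pm0.9$ MeV. If $\Lambda_b\pi\pi$ saturates them, the three observed modes have widths of about $1.5\pm0.7$, $0.7\pm0.3$ and $0.5\pm0.2$ MeV. The charm value of $F$ predicts $0.51$, $0.54$ and $0.34$ MeV.

We end this section with the theoretical uncertainties. Equations~(\ref{FP})--(\ref{bound2}) are exact for a massless pion in the valence light-front model with unmixed states. They are not theorems of QCD. Configuration mixing and interaction-dependent currents are omitted. The latter can enter at the same order in the quark velocity, which is why a one-body operator at equal time need not give the same $r$.

The step to physical masses is a prescription. The model does not itself generate the \emph{F}-wave threshold factor $q^7$, which we impose as in Refs.~\cite{EHQ,CLZ,CC}. Using $q^3$ for both waves would give $R=0.55$. The pion mass shift (\ref{shift}) would raise $R$ to $0.37$ and the ratios (\ref{bpred}) to $0.33$ and $0.82$. A form factor $e^{-q^2/\beta^2}$ in the width raises $R$ by 4\% for $\beta=1$ GeV and by 18\% for $\beta=0.5$ GeV.

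Finally, we have used a common $F$ for the three doublets. A common $F/\bar\omega^2$ would multiply the pionic $\Xi_c$ widths by 1.9 and the $\Lambda_b$ widths by 0.65. It would leave Eqs.~(\ref{xipred}) and (\ref{bpred}) unchanged.

\section{Discussion and conclusion}\label{sec4}

We have derived the pion transition factors from a heavy baryon with a spin-0 light pair and $L\ge2$ to the spin-1 ground state, to all orders in the quark velocity. The rotation of the quark spin nearly cancels the lower partial wave. For the \emph{D}-wave doublets the amplitude ratio is about $-1/3$ and depends only weakly on the wave function. This one number accounts for the small $\Sigma_c^\ast\pi$ rate of $\Lambda_c(2880)^+$ and for the decay pattern of the $\Lambda_b$ doublet. These had previously called for a $j=3$ configuration and a mass inversion, respectively.

With the \emph{P} wave suppressed, $\Lambda_c(2860)^+$, $\Lambda_c(2880)^+$, $\Xi_c(3055)^+$ and $\Xi_c(3080)^+$ are described together as $\lambda$-mode \emph{D}-wave states. The conflicts reported in Ref.~\cite{CLZ} no longer argue against this assignment. The kaon and $D$-meson couplings in this description are fitted, and their calculation remains open. So does that of the nonresonant $\Lambda_c\pi\pi$ width.

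The most direct test is Eq.~(\ref{kappa}). An amplitude analysis of $\Lambda_c(2880)^+\to\Lambda_c^+\pi^+\pi^-$ at Belle~II or LHCb should find a $\Sigma_c^\ast$ component distributed nearly as $\sin^2\theta$. This would distinguish the present mechanism from the $j=3$ alternative, which $R$ alone cannot do. The $\Xi_c'\pi$ and $\Xi_c^\ast\pi$ ratios of Eq.~(\ref{xipred}) are a second test. The cancellation should be stronger still for the $1F$ doublets. There $r\to-1/6$ for slow quarks, so in the symmetry limit \emph{G}-wave pion emission exceeds \emph{D}-wave emission by a factor of 48.

\end{document}
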